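# A microscopic formula for Cauchy stress that is independent of the decomposition of a many-body potential

Claude

*Autonomous unpublished manuscript*

**Abstract** - The planar formula for atomistic stress adds up the pair forces that cross a surface element. A many-body potential does not specify such forces, and the usual constructions give local stresses that change when the same energy is written in a different way. This work derives a local stress from the total potential energy alone, for any three times continuously differentiable potential invariant under rigid motions. The formula is explicit in the second- and third-order force constants. It balances linear momentum exactly, balances angular momentum with an explicit couple stress, and reduces to the standard central-force result for two- and three-body potentials. We also prove that no linear, local and covariant formula of this kind can consist of pair forces alone, or use only the forces and the Hessian.

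## I. INTRODUCTION

Local stress is the quantity through which an atomistic model is compared with continuum mechanics near cracks, dislocations and interfaces. For pair potentials it follows from the work of Irving and Kirkwood, Noll and Hardy [1-3]. Building on the idea of the method of planes [4], Chen [5] averaged this stress over a surface element and obtained Cauchy's force per unit area. Chen and Diaz [6] extended the treatment to the full momentum and energy fluxes.

The formula of Ref. [5] is offered for general many-body interactions, but it takes pair forces as input, and these have to be chosen. They have been constructed from the forces of each cluster term [7], from site energies [8], and from an extension of the energy to independent interatomic distances [9]. The last of these, the central force decomposition, depends on the extension for five or more atoms. Torres-Sánchez, Vanegas and Arroyo [10] select one by a projection applied to each term of a cluster expansion. Admal and Tadmor [11] isolate a representation-independent part of the stress, but it comes from a boundary-value problem for the whole body and is not local. The choice of decomposition can change computed stress profiles substantially [10, 12], and Ref. [13] reviews it as an unresolved issue.

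This work removes that choice. We first prove that it cannot be removed within pair forces (Theorem 1). We then derive a stress, Eq. (17), and a traction, Eq. (19), that depend only on derivatives of the total energy at the present configuration (Theorem 2).

Several tools are borrowed. Sum rules linking force constants of consecutive orders are classical [14]. Currents have been described by antisymmetric functions of lattice sites, for example by Kapustin and Sopenko [15]. The algebra in Eq. (7) is that of Chevalley and Eilenberg [16], and the symmetrization is Belinfante's [17]. To our knowledge, the stress formula and the impossibility results (a) and (b) of Theorem 1 are new.

## II. EXISTING MANY-BODY STRESS FORMULAS AND THEIR LIMITS

Consider finitely many atoms at distinct points $r_k\in\mathbb R^3$. Their potential energy $V$ is invariant under translations and proper rotations. Write $r_{kl}=r_k-r_l$, $\partial_k=\partial/\partial r_k$, $F_k=-\partial_kV$ and $D_\alpha=\partial/\partial x^\alpha$. Repeated Greek indices are summed.

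We treat the potential part of the stress, since the kinetic part [1, 6] involves no decomposition. For a matrix field $U$, let $\langle\sigma,U\rangle=\int\sigma^{\alpha\beta}U^{\alpha\beta}d^3x$. The balance law $\nabla\cdot\sigma=\sum_kF_k\delta(x-r_k)$ means that

$$\langle\sigma,\nabla u\rangle=\sum_k\partial_kV\cdot u(r_k)\tag{1}$$

for every smooth vector field $u$, where $(\nabla u)^{\alpha\beta}=D_\beta u^\alpha$. If $F_k=\sum_lF_{kl}$ with $F_{kl}=-F_{lk}$, one solution is

$$\langle\sigma,U\rangle=\sum_{k<l}\int_{[kl]}F_{kl}\cdot U\,dx,\tag{2}$$

where $[kl]$ is the segment from $r_k$ to $r_l$. The planar formula of Ref. [5] is the flux of Eq. (2) through a surface element, divided by its area.

A five-atom model shows the difficulty. Put atoms 3, 4 and 5 at the corners of an equilateral triangle of circumradius $R$, and atoms 1 and 2 on its axis at heights $\pm h$. Let the energy be a constant $\tau$ times the volume of this bipyramid. Near this configuration,

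$$V=\tau(\mathrm{Vol}_{1345}+\mathrm{Vol}_{2345})=\tau(\mathrm{Vol}_{1234}+\mathrm{Vol}_{1245}+\mathrm{Vol}_{1253}).\tag{3}$$

Each four-body term has unique central forces. If $\xi_k$ are the barycentric coordinates of a tetrahedron, then $\partial_k\mathrm{Vol}=\mathrm{Vol}\,\nabla\xi_k$, and these forces are $F_{kl}=\tau\,\mathrm{Vol}\,(\nabla\xi_k\cdot\nabla\xi_l)r_{kl}$.

In the first form of Eq. (3), no term contains both atoms 1 and 2. In the second, $\nabla\xi_1\cdot\nabla\xi_2=R^{-2}-(2h)^{-2}$ in each tetrahedron, and the total volume is $\sqrt3R^2h/2$. The tension in bond 12 is therefore

$$0\qquad\text{or}\qquad\tfrac{\sqrt3}{4}\tau(R^2-4h^2).\tag{4}$$

The same energy thus gives two different tractions on a small surface element cut by the axis.

To state what is wanted, call an assignment $V\mapsto\sigma[V]$ of matrix-valued distributions to smooth potentials a *stress rule* if it has four properties.

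- **(R1) Balance.** Equation (1) holds.
- **(R2) Independence of decomposition.** $\sigma[V]$ is linear in $V$ and depends only on the values of $V$ arbitrarily near the present configuration.
- **(R3) Locality.** Atoms on which $V$ does not depend may be deleted without changing $\sigma[V]$, and $\sigma[V]$ is supported in the convex hull of the remaining atoms.
- **(R4) Covariance.** The assignment commutes with rigid motions and with relabelling of the atoms.

By (R2) and (R3), every way of splitting $V$ into invariant terms gives the same total stress, and each term contributes only within its own cluster. A cluster expansion defined by removing atoms to infinity uses $V$ at remote configurations and falls outside (R2). A rule has *order* $p$ if $\sigma[V]=0$ whenever the derivatives of $V$ of orders $1,\dots,p$ vanish at the configuration.

**Theorem 1.**

*(a) No stress rule has the form of Eq. (2) for all four-body potentials, whether the pair forces are central or not.*

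*(b) No stress rule has order 2. Thus the forces and the Hessian do not suffice.*

*(c) No stress rule gives a symmetric measure for every potential.*

Parts (a) and (b) rest on one observation.

**Lemma 1.** *For every stress rule there is a nondegenerate tetrahedron $T$ such that $\sigma[\mathrm{Vol}_T]$ is not supported on the boundary of $T$.*

*Proof.* Suppose the contrary. Place atoms on $\mathbb Z^3$ and cut every unit cube in the same way into six tetrahedra around a main diagonal. Let $\sigma_0$ be the stress of the sum of the six volumes in one cube. Equation (1) with $u=x$ gives $\langle\sigma_0,I\rangle=3$.

Let $B$ be a cubic block of cells and $V_B$ the sum of the volumes of its tetrahedra. By (R2)-(R4), $\sigma[V_B]$ is the sum of the corresponding translates of $\sigma_0$. Add an atom $z$ at an interior non-lattice point of $B$. Near this configuration, $V_B$ also equals the sum of the volumes of the tetrahedra joining $z$ to the boundary triangles, because both sums are the volume enclosed by those triangles. Hence $\sigma[V_B]$ is supported on the boundaries of these new tetrahedra.

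Any interior point $y$ of $B$ lies in the interior of a new tetrahedron for a suitable $z$. It suffices to take $z$ just beyond $y$ on a line from an interior point of a boundary triangle. So $\sigma[V_B]$ vanishes in the interior of $B$. Since $B$ is arbitrary, $\sum_{j\in\mathbb Z^3}\sigma_0(x-j)=0$ everywhere.

Pair this identity with $\varphi I$, where $\varphi$ is smooth, compactly supported and satisfies $\sum_j\varphi(x+j)=1$. The result is $\langle\sigma_0,I\rangle=0$, a contradiction. ∎

*Proof of Theorem 1.* (a) For a tetrahedron, Eq. (2) is supported on the edges. This contradicts Lemma 1.

(b) Suppose a rule has order 2, and let $T=1234$ be nondegenerate. Let $\Delta_{kl}$ be $\frac12|r_{kl}|^2$ minus its present value. The volume is a smooth function of the six $\Delta_{kl}$, so it may be replaced by its quadratic Taylor polynomial. By (R3), monomials involving at most three atoms have stresses supported on a face of $T$. Up to relabelling, only $\Delta_{12}\Delta_{34}$ remains.

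Add an atom at $r_5=\frac32(r_1+r_2)-r_3-r_4$ and set $\omega=(3,3,-2,-2,-2)$. Then $\sum\omega_k=0$, and $\sum\omega_kr_k=0$ at the present configuration. Therefore

$$\Delta_{12}\sum_{k<l}\omega_k\omega_l\Delta_{kl}=-\tfrac12\Delta_{12}\Big|\sum_k\omega_kr_k\Big|^2\tag{5}$$

has vanishing first and second derivatives, and its stress is zero. It follows that $\sigma[\Delta_{12}\Delta_{34}]$ is a combination of stresses supported in the tetrahedra 1235 and 1245.

Project along the line 12. Atoms 3, 4 and 5 become three vectors with zero sum, and the tetrahedra 1234, 1235 and 1245 project into the three sectors between them. So the last two miss the interior of $T$. Hence $\sigma[\mathrm{Vol}_T]$ is supported on the boundary of $T$ for every $T$, contradicting Lemma 1.

(c) Let $V$ be the signed volume of four atoms that lie in a plane $n\cdot x=0$ but not on a line. The forces are normal to the plane and not all zero. For $\varphi$ constant along $n$, the field $u=\varphi n-(n\cdot x)\nabla\varphi$ has zero symmetric gradient on the plane. A symmetric measure supported there would give $\sum_k(n\cdot F_k)\varphi(r_k)=0$ for every $\varphi$, which is false. ∎

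Parts (a) and (b) use only potentials that are locally smooth functions of the distances. They therefore also hold within the class of reflection-invariant potentials of finite range. Part (c) uses a chiral potential and expresses the familiar failure of central forces at planar configurations.

## III. A STRESS FORMULA FROM THE TOTAL ENERGY

Theorem 1 says that a rule must involve more than bonds and must use derivatives of at least third order. We now construct one of exactly that order, for any $V$ of class $C^3$.

*Sum rules.* For a point $x$, the generators of translations and of rotations about $x$ are $P_k=\partial_k$ and $L_k=(r_k-x)\times\partial_k$. Let $A,B,C$ stand for any of their six components. Invariance means that $\sum_kA_kV=0$ identically. The bracket $\{A,B\}_k=B_kA_k-A_kB_k$ satisfies

$$\{L^\alpha,L^\beta\}=\epsilon^{\alpha\beta\gamma}L^\gamma,\qquad\{L^\alpha,P^\beta\}=\{P^\alpha,L^\beta\}=\epsilon^{\alpha\beta\gamma}P^\gamma,\qquad\{P^\alpha,P^\beta\}=0.\tag{6}$$

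For distinct atoms, define

$$(AB)_{kl}=(A_kB_l-B_kA_l)V,\qquad (ABC)_{klm}=\sum_{\text{cyc }A,B,C}(A_kB_l-B_kA_l)C_mV,$$

and set these to zero when two labels coincide. Both are totally antisymmetric in the letters and in the labels. They obey

$$\begin{aligned}\sum_l(AB)_{kl}&=\{A,B\}_kV,\\ \sum_m(ABC)_{klm}&=(A\{B,C\})_{kl}+(B\{C,A\})_{kl}+(C\{A,B\})_{kl}.\end{aligned}\tag{7}$$

For the first identity, replace $\sum_{l\ne k}B_lV$ by $-B_kV$, and likewise for $A$. For the second, replace $\sum_{m\ne k,l}C_mV$ by $-(C_k+C_l)V$. The terms with two operators on atom $l$ then sum to $\sum_{\rm cyc}A_k\{B,C\}_lV$. Those with two on atom $k$ sum to $-\sum_{\rm cyc}A_l\{B,C\}_kV$.

Omitting atom labels, define for each pair

$$\begin{gathered}\Lambda^{\alpha\beta}=(P^\alpha L^\beta),\qquad f^\alpha=\tfrac12\epsilon^{\alpha\beta\gamma}\Lambda^{\beta\gamma},\qquad H=\operatorname{sym}\Lambda-(\operatorname{tr}\Lambda)I,\\ a^\alpha=\tfrac12\epsilon^{\alpha\beta\gamma}(P^\beta P^\gamma),\qquad q^\alpha=\tfrac12\epsilon^{\alpha\beta\gamma}(L^\beta L^\gamma),\end{gathered}\tag{8}$$

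and for each triple

$$\begin{gathered}c=(P^1P^2P^3),\qquad b^\alpha=\tfrac12(P^\gamma P^\alpha L^\gamma),\\ K^{\alpha\beta}=\tfrac12\epsilon^{\alpha\gamma\lambda}(L^\gamma L^\lambda P^\beta),\qquad\Gamma=\tfrac12\operatorname{sym}K+\tfrac12(\operatorname{tr}K)I.\end{gathered}\tag{9}$$

In vector form, $a_{kl}=\partial_k\times\partial_lV$, $q_{kl}=L_k\times L_lV$ and $c_{klm}=\partial_k\cdot(\partial_l\times\partial_m)V$. Equations (6) and (7) give, for every $x$,

$$\begin{gathered}\sum_lf_{kl}=\partial_kV,\qquad\sum_lq_{kl}=(r_k-x)\times\partial_kV,\\ \sum_mb_{klm}=a_{kl},\qquad\sum_mc_{klm}=0,\qquad\sum_m\Gamma_{klm}=H_{kl}.\end{gathered}\tag{10}$$

The last of these follows from

$$\sum_mK^{\alpha\beta}=\epsilon^{\alpha\gamma\lambda}\epsilon^{\lambda\beta\kappa}(L^\gamma P^\kappa)+(P^\beta L^\alpha)=\Lambda^{\alpha\beta}+\Lambda^{\beta\alpha}-\delta^{\alpha\beta}\operatorname{tr}\Lambda .$$

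The dependence on $x$ is governed by $D_\lambda L^\alpha=-\epsilon^{\alpha\lambda\gamma}P^\gamma$. Thus $a$ and $c$ are constant, and

$$D_\lambda q^\alpha=\delta^{\alpha\lambda}\operatorname{tr}\Lambda-\Lambda^{\alpha\lambda},\qquad D_\lambda K^{\alpha\beta}=(P^\alpha P^\beta L^\lambda)-2\delta^{\alpha\lambda}b^\beta .$$

These and the same differentiation of $f$ and $b$ give

$$\begin{gathered}df=\tfrac12a\times dx,\qquad db=-c\,dx,\qquad dq=f\times dx-H\,dx,\\ D_\lambda\Gamma^{\alpha\beta}=-\tfrac12(\delta^{\alpha\lambda}b^\beta+\delta^{\beta\lambda}b^\alpha)-\delta^{\alpha\beta}b^\lambda.\end{gathered}\tag{11}$$

*Linear momentum.* Let $[klm]$ be the oriented triangle of atoms $k,l,m$. It has area vector $N=\frac12(r_l-r_k)\times(r_m-r_k)$, unit normal $\nu=N/|N|$ and centroid $\bar x$. Integrals over degenerate triangles are zero. For functions $X_{kl}$ and one-forms $X_{klm}$ that are antisymmetric in their labels, Stokes' theorem gives

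$$\sum_{k,l}X_{kl}(r_k)=-\sum_{k<l}\int_{[kl]}dX_{kl},\qquad\sum_{k<l}\int_{[kl]}\sum_mX_{klm}=\sum_{k<l<m}\int_{[klm]}dX_{klm}.\tag{12}$$

Below, sums of integrals run over $k<l$ or $k<l<m$. The wedge product of two vector-valued one-forms includes their scalar product. On a triangle, for any vector $v$,

$$dx^\beta\wedge dx^\gamma=\epsilon^{\alpha\beta\gamma}\nu^\alpha dS,\qquad(v\times dx)\wedge U\,dx=[(v\cdot\nu)\operatorname{tr}U-\nu\cdot Uv]\,dS.\tag{13}$$

Choose any point $z$. Let $\chi_{klm}$ be the indicator function of the tetrahedron $(z,r_k,r_l,r_m)$, multiplied by the sign of $\det(r_k-z,r_l-z,r_m-z)$. Define

$$w(x)=\sum_{k<l<m}c_{klm}\,\chi_{klm}(x).\tag{14}$$

Apply the divergence theorem to each tetrahedron. The fluxes through the faces containing $z$ cancel because $\sum_mc_{klm}=0$. This leaves

$$\int w\,\nabla\cdot u\,d^3x=\sum c\int_{[klm]}u\cdot\nu\,dS .$$

So $\nabla w$ does not depend on $z$. Since $w$ has compact support, *$w$ itself does not depend on $z$* (almost everywhere).

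Now apply Eq. (12) first to $f_{kl}\cdot u$ and then to $u\cdot(b_{klm}\times dx)$. Using Eqs. (10) and (11),

$$\begin{aligned}\sum_k\partial_kV\cdot u(r_k)&=-\sum\int_{[kl]}\big[f\cdot du+\tfrac12u\cdot(a\times dx)\big]\\&=-\sum\int_{[kl]}f\cdot du+\sum\int_{[klm]}\big[\tfrac12(b\times dx)\wedge du+c\,u\cdot\nu\,dS\big].\end{aligned}$$

Hence Eq. (1) is solved by

$$\langle\sigma^\circ,U\rangle=-\sum\int_{[kl]}f\cdot U\,dx+\tfrac12\sum\int_{[klm]}(b\times dx)\wedge U\,dx+\int w\operatorname{tr}U\,d^3x.\tag{15}$$

To recover the standard result for three-body potentials, we add a divergence-free term. For each triple let

$$\begin{aligned}\bar b&=b(\bar x)=-\tfrac12\sum_{\text{cyc }k,l,m}\big[(r_m-\bar x)\cdot(\partial_k\times\partial_l)\big]\partial_mV,\\ \eta&=\tfrac13N\times\sum_{\text{cyc }k,l,m}(\nu\cdot\partial_k)(\nu\cdot\partial_l)\partial_mV,\\ \psi(x)&=\tfrac12\bar b\times(x-\bar x)-\eta.\end{aligned}\tag{16}$$

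The derivatives act on $V$ only, and $\eta=0$ when $N=0$. All three quantities are totally antisymmetric in $k,l,m$. Define

$$\langle\sigma,U\rangle=\langle\sigma^\circ,U\rangle+\sum\int_{[klm]}\psi\cdot d(U\,dx).$$

The added term vanishes for $U=\nabla u$, so Eq. (1) still holds.

Integrate the added term by parts with Eq. (12). On each triangle, it replaces $b$ in Eq. (15) by $b-\bar b=-c(x-\bar x)$. On each bond, it replaces $-f$ by $-f+\sum_m\psi$.

To evaluate the bond term, write $x=r_k+s(r_l-r_k)$ and let $x_0$ be the midpoint. Then

$$f(x)=f(x_0)+\tfrac12\sum_m\big[\bar b-c(x_0-\bar x)\big]\times(x-x_0),$$

$$x_0-\bar x=-\tfrac12(r_m-\bar x),\qquad(x_0-\bar x)\times(r_l-r_k)=\tfrac23N.$$

Expanding $f=\frac12(\partial_k\times L_l-\partial_l\times L_k)V$ gives $-f(x_0)=\frac12[(\operatorname{tr}S_{kl})I-S_{kl}]r_{kl}$, where $S_{kl}$ is the symmetric part of the Hessian block $\partial_k\otimes\partial_lV$. Collecting terms and using Eq. (13), we obtain

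$$\boxed{\begin{aligned}\langle\sigma,U\rangle={}&\sum_{k<l}\int_{[kl]}\big[F_{kl}+(s-\tfrac12)G_{kl}\big]\cdot U\,dx\\&+\tfrac12\sum_{k<l<m}c_{klm}\int_{[klm]}\nu\cdot U(x-\bar x)\,dS+\int w\operatorname{tr}U\,d^3x,\end{aligned}}\tag{17}$$

with

$$\begin{aligned}F_{kl}&=\tfrac12\big[(\operatorname{tr}S_{kl})I-S_{kl}\big]r_{kl}-\sum_m\big[\tfrac14\bar b_{klm}\times(r_m-\bar x_{klm})+\eta_{klm}\big],\\ G_{kl}&=\tfrac13\sum_mc_{klm}N_{klm}.\end{aligned}\tag{18}$$

Here $F_{kl}=-F_{lk}$, $G_{kl}=G_{lk}$ and $F_k=\sum_l(F_{kl}-\frac12G_{kl})$. The stress consists of pair forces $F_{kl}$ and a hydrostatic tension $w$. The triangle term and $G_{kl}$ carry the load of this tension to the atoms.

Let a surface element $\Sigma$, with normal $n$ and area $|\Sigma|$, avoid the atoms and cut the bonds and triangles transversally. The flux of Eq. (17) gives the stress vector $t$ on it:

$$\begin{aligned}|\Sigma|\,t={}&\sum_{[kl]\text{ crossing }\Sigma}\big[F_{kl}+(s-\tfrac12)G_{kl}\big]\\&+\tfrac12\sum_{k<l<m}c_{klm}\,\nu\int_{\Sigma\cap[klm]}\frac{(x-\bar x)\cdot n}{|n\times\nu|}\,d\ell+\int_\Sigma w\,n\,dS.\end{aligned}\tag{19}$$

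Each crossing bond is counted once, oriented so that $n\cdot(r_l-r_k)>0$, with $s$ taken at the crossing. For a closed surface, let $u$ in Eq. (1) tend to a constant vector times the indicator of the enclosed region. This shows that the total traction equals the net force on the enclosed atoms. When all $c_{klm}$ vanish, Eq. (19) is the planar formula of Ref. [5], with its pair forces now supplied by Eq. (18).

*Angular momentum.* Let $\theta$ be a smooth vector field, and let $\theta\times$ denote the matrix of $v\mapsto\theta\times v$. By Eq. (10), $\sum_lq_{kl}(r_k)=0$. By Eqs. (11) and (13),

$$d(\theta\cdot\Gamma\,dx)=d\theta\wedge\Gamma\,dx+\tfrac12\nu\cdot(\theta\times b)\,dS.$$

Applying Eq. (12) to $q_{kl}\cdot\theta$ and then to $\theta\cdot\Gamma_{klm}dx$ therefore gives

$$0=-\sum\int_{[kl]}\big[q\cdot d\theta+\theta\cdot(f\times dx)\big]+\sum\int_{[klm]}\big[d\theta\wedge\Gamma\,dx+\tfrac12\nu\cdot(\theta\times b)\,dS\big].$$

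By Eqs. (13) and (15), the terms without $d\theta$ add up to $-\langle\sigma^\circ,\theta\times\rangle$. For $U=\theta\times$, the term added to $\sigma^\circ$ equals $\sum\int d\theta\wedge(dx\times\psi)$. Define the couple stress $M$ by

$$\langle M,U\rangle=-\sum\int_{[kl]}q\cdot U\,dx+\sum\int_{[klm]}U\,dx\wedge(\Gamma\,dx+dx\times\psi).\tag{20}$$

We have then shown that

$$\langle\sigma,\theta\times\rangle=\langle M,\nabla\theta\rangle,\tag{21}$$

which is the local balance of angular momentum.

A symmetric stress follows. Write $\nabla u=E+\theta\times$, with $E=\operatorname{sym}\nabla u$ and $\theta=\frac12\nabla\times u$. Then $D_\lambda\theta^\gamma=\epsilon^{\gamma\beta\alpha}D_\beta E^{\alpha\lambda}$. Inserting Eq. (21) into Eq. (1) and integrating by parts shows that Eq. (1) also holds for

$$\hat\sigma=\operatorname{sym}(\sigma+\operatorname{curl}M),\qquad(\operatorname{curl}M)^{\alpha\lambda}=\epsilon^{\alpha\beta\gamma}D_\beta M^{\gamma\lambda}.\tag{22}$$

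**Theorem 2.** *Let $V$ be any invariant $C^3$ potential, at any configuration of distinct points, including collinear and coplanar ones.*

*(a) $\sigma$ and $M$ are finite measures determined by the derivatives $\partial_k\otimes\partial_lV$ and $\partial_k\otimes\partial_l\otimes\partial_mV$ for distinct atoms. They satisfy Eqs. (1) and (21).*

*(b) $\sigma$ is a stress rule of order 3, and $\hat\sigma$ is a symmetric stress rule of order 3.*

*(c) If $V$ is a sum of two- and three-body terms, each a $C^3$ function of the squared distances, then $M=0$ and $\sigma=\hat\sigma$ is Eq. (2) with the central forces of those terms.*

*Proof.* Part (a) was derived above, and it gives (R1), (R2) and the order. Every coefficient that contains an atom on which $V$ does not depend is zero. The remaining bonds and triangles lie in the convex hull of the other atoms. So does the support of $w$, as is seen by taking $z$ in that hull. This proves (R3). The formulas contain only relative positions, vector operations and the $z$-independent function $w$, which proves (R4).

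For (c), it suffices by linearity to treat one term on atoms 1, 2, 3. We may assume they are not collinear. The collinear case follows by continuity, since $\eta$ is bounded by a constant times $|N|$ and tends to zero with it.

With only three atoms, Eq. (10) gives $c=0$ and $b_{123}=a_{12}=a_{23}=a_{31}$. On a bond, $q_{kl}=-s(1-s)(r_{kl}\cdot a_{kl})r_{kl}$. By Taylor's theorem, we need only treat monomials of degree at most three in $\Delta_{12},\Delta_{23},\Delta_{31}$. There are three cases.

1. *A function $\phi(\rho)$ of one distance $\rho=|r_{kl}|$.* With $e=r_{kl}/\rho$, the Hessian block is $-\phi''e\otimes e-(\phi'/\rho)(I-e\otimes e)$. Hence $a=0$, the triangle terms vanish, $M=0$, and Eq. (18) gives $F_{kl}=-\phi'e$.

2. *A cubic monomial.* The central forces and the Hessian vanish, so $b=0$ and $q=0$. The third derivatives are sums of products of the gradients $\partial_k\Delta$, which lie in the plane of the triangle. Hence $\eta=0$. For $x$ in that plane, each $L_k\Delta$ is parallel to $\nu$, so $K=\sum_{\rm cyc}(L_k\times L_l)\otimes\partial_mV=0$. Thus $\sigma=M=0$.

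3. *The product $V=\Delta_{23}\Delta_{31}$.* The central forces again vanish. Put $e_1=r_3-r_2$ and $e_2=r_1-r_3$, so that $e_1\times e_2=2N$ and $y=r_3-\bar x=(e_1-e_2)/3$. Then

   $$\partial_1\otimes\partial_2V=-e_2\otimes e_1,\qquad\partial_1^\alpha\partial_2^\beta\partial_3^\gamma V=\delta^{\alpha\gamma}e_1^\beta-\delta^{\beta\gamma}e_2^\alpha.$$

   These give $b=2N$ and $\eta=N\times y$. The first term of $F_{12}$ is $\frac14(e_1\times e_2)\times(e_1-e_2)=\frac32N\times y$. Therefore $F_{12}=(\frac32-\frac12-1)N\times y=0$. Since the net forces vanish, $F_{13}=F_{23}=0$ as well.

   It remains to check $M$. We have $q=0$ because $a_{kl}$ is normal to the bonds, and $\psi=N\times(x-r_3)$. At $x=r_3$, $L_3=0$, while $L_1$ and $L_2$ each annihilate one of the two terms of the third derivative. Hence $\Gamma(r_3)=0$. For $x$ in the plane and $v$ tangent to it, Eq. (11) now gives $\Gamma v=-[(x-r_3)\cdot v]N=-v\times\psi$. Thus $M=0$. ∎

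## IV. AN ANALYTICAL EXAMPLE

We return to the energy of Eq. (3), for which the central forces gave the two answers in Eq. (4).

Consider first one tetrahedron with $V=\tau\,\mathrm{Vol}$. Its Hessian blocks between distinct atoms are antisymmetric, so $S_{kl}=0$. For a face $[klm]$ oriented outward,

$$\partial_k^\alpha\partial_l^\beta\partial_m^\gamma V=\tfrac16\tau\,\epsilon^{\alpha\beta\gamma}.$$

Equations (9) and (16) give $c_{klm}=\tau$ and $\bar b=\eta=0$, so every $F_{kl}$ vanishes. Taking $z$ at a vertex in Eq. (14) shows that $w=\tau$ inside the tetrahedron and $w=0$ outside.

Now add the tetrahedra in either form of Eq. (3). Each interior face occurs twice with opposite orientations, so its coefficient $c$ cancels. In particular $G_{12}=0$. Both forms give

$$\sigma=\tau I,\qquad t=\tau n\qquad\text{inside the bipyramid}.\tag{23}$$

This is the Cauchy stress that continuum mechanics assigns to an energy $\tau\times$volume. The terms on the six outer faces and their edges deliver one third of the load on each face to each of its corner atoms. A related test, with an area potential and its surface tension, was considered in Ref. [12].

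## V. DISCUSSIONS AND CONCLUSIONS

The planar formula gives a definite traction only after pair forces have been chosen. Equation (19) needs no such choice, nor any site energies, cluster expansion or extension in distance space. It applies to any $C^3$ invariant energy whose force constants are available, including machine-learned potentials and smooth Born-Oppenheimer surfaces. Setting $u$ linear in Eq. (1) shows that the total stress is the usual virial.

The two theorems match in three respects.

- Third derivatives are sufficient, and second derivatives are not.
- The formula agrees with central forces for two- and three-body terms, and no rule can do so for all four-body terms.
- The stress can be a measure, as $\sigma$ is, or symmetric, as $\hat\sigma$ is, but no rule has both properties for all potentials. After convolution with a smooth localization function [3], $\hat\sigma$ is an ordinary smooth symmetric field.

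The result has limits. Conditions (R1)-(R4) do not single out one rule, since $\sigma^\circ$ satisfies them too. What has been eliminated is the dependence on how the energy is written. Beyond three-body terms, $\sigma$ differs from a conventional stress by a divergence-free field. For an embedded-atom energy this difference comes only from the third derivative of the embedding function, because the rest of the cubic Taylor polynomial is covered by Theorem 2(c).

The theorems concern finite systems. For a finite-range potential, $w(x)$ can be evaluated from the terms whose clusters surround $x$. In general, however, it is not determined by the force constants of nearby atoms alone. The block energy $V_B$ of Lemma 1 depends only on boundary atoms and yet produces a uniform interior stress. A periodic calculation must therefore take its constant hydrostatic part from the cell virial. Heat flux is not treated here, and no simulations are reported.
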